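# A short construction of the cobordism maps on embedded contact homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the theorem of Hutchings and Taubes that exact symplectic cobordisms induce maps on filtered embedded contact homology, with all of its axioms. A barrier argument replaces the spectral flow and action estimates. A cut-and-paste argument replaces the gluing and uniqueness theory for product cylinders.

## 1. Introduction

Coefficients are $\mathbb Z/2$. Three-manifolds are closed, connected and oriented, and the given contact forms are nondegenerate. We use the terminology of [HT, §1].

The complex $ECC^L(Y,\lambda;J)$ is spanned by the admissible orbit sets of action less than $L$. It is defined when the symplectization-admissible $J$ is $ECH^L$-generic. We call a number *an action* if it is the action of some orbit set.

An exact cobordism $(X,\lambda)$ from $(Y_+,\lambda_+)$ to $(Y_-,\lambda_-)$ has $\partial X=Y_+-Y_-$, with $d\lambda$ symplectic and $\lambda|_{Y_\pm}=\lambda_\pm$. An almost complex structure on the completion $\overline X$ is cobordism-admissible if it is $d\lambda$-compatible on $X$ and equals symplectization-admissible structures $J_\pm$ on the ends.

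A product region is an embedded $[s_-,s_+]\times Z$, running from $Y_-$ to $Y_+$, on which $\lambda=e^s\lambda_0$, $J|_{\ker\lambda_0}$ is independent of $s$, and $J\partial_s=f(s)R_{\lambda_0}$. A product cylinder is the completion of $[s_-,s_+]\times\gamma$ for a Reeb orbit $\gamma\subset Z$.

**Theorem** (Hutchings–Taubes [HT, Thm. 1.9]). *An exact cobordism induces maps*
$$\Phi^L(X,\lambda):ECH^L(Y_+,\lambda_+)\to ECH^L(Y_-,\lambda_-),\qquad L\in\mathbb R,$$
*with the following properties.*

1. *(Homotopy invariance) They depend only on $L$ and the homotopy class of $(X,d\lambda)$.*
2. *(Inclusion) They commute with the maps $ECH^L\to ECH^{L'}$ for $L<L'$.*
3. *(Direct limit) Under Taubes's isomorphism, their direct limit is $\widehat{HM}^*(X)$.*
4. *(Composition) $\Phi^L(X^-\circ X^+)=\Phi^L(X^-)\circ\Phi^L(X^+)$.*
5. *(Scaling) The scaling isomorphisms intertwine $\Phi^L(X,\lambda)$ and $\Phi^{cL}(X,c\lambda)$ for $c>0$.*
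6. *(Holomorphic curves) Let $J$ be cobordism-admissible with $J_\pm$ $ECH^L$-generic. Then $\Phi^L$ is induced by a chain map $\hat\Phi$ such that:*
   - *(i) $\langle\hat\Phi\Theta^+,\Theta^-\rangle=0$ if there is no broken $J$-holomorphic curve from $\Theta^+$ to $\Theta^-$;*
   - *(ii) $\langle\hat\Phi\Theta^+,\Theta^-\rangle=1$ if the only such curve is a union of covers of product cylinders.*

The statement presupposes that $ECH^L$ is canonically independent of $J$. We prove this as well.

**Previous work.** To my knowledge, [HT] is the only proof in this generality. Related settings have been treated by adapting it [Ch, Ge]. Rooney [Ro] constructs a chain map by counting curves when there are no elliptic orbits of low action.

**What is new.** As in [HT], the maps count Seiberg–Witten solutions with Taubes's perturbation. We replace the three difficult parts of that proof.

- *Energy bounds.* In [HT, §7] these come from the action functional and spectral flow estimates. We show directly that energy cannot cross a non-action value in the wrong direction, since a crossing would converge to a trivial cylinder of that action (Proposition 6). No hypothesis on the index is needed.
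- *Convergence to curves.* A short integral estimate gives convergence to a holomorphic current on any almost Hermitian manifold (Lemma 2). Working with currents also removes the special Gromov compactness argument of [HT, §6.4].
- *Product cylinders.* In [HT, §6.2] the gluing, transversality and uniqueness arguments of [T, II–IV] are adapted to cobordisms. We show that the relevant count is a multiplicative invariant of almost complex manifolds. We then invert the cobordism in that flexible category (Proposition 10).

No lemma of [HT] is used. Like [HT], we rely on monopole Floer theory and on Taubes's theorem for symplectizations, which the statement already involves. These are quoted in §2.2, and none of their proofs has to be adapted.

## 2. Setting

### 2.1 Manifolds and equations

For a contact form $\lambda$ and a symplectization-admissible $J$, a *standard cylinder* is $I\times Y$ with Hermitian form
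$$\omega=ds\wedge\lambda+\tfrac12d\lambda=\tfrac12e^{-2s}d(e^{2s}\lambda).$$
A *manifold* will mean a connected almost Hermitian 4-manifold $(W,J,\omega)$ made of finitely many compact *cores* and standard cylinders. The cylinders are finite *necks* or half-infinite *ends*. We impose no condition on $d\omega$ in the cores. A *tile* is a core or a unit-length part of a standard cylinder.

In a *family*, the cores vary smoothly with a compact parameter and the necks may be arbitrarily long. A sequence of members with base points has a subsequence converging to a limit, in which some necks may have become ends. We count these limits, including the cylinders $\mathbb R\times Y$, as members. Constants $C$ are uniform over the family and independent of the parameter $r$ below.

A spin-c structure corresponds to a line bundle $E$, with $S^+=E\oplus K^{-1}E$. Write $\psi=(\alpha,\beta)$. A connection $A$ on $E$ determines a Dirac operator, normalized so that $(1,0)$ is harmonic for the trivial connection. Put $F=iF_A$. Taubes's equations are
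$$D_A\psi=0,\qquad F^+=\tfrac r2\big(\omega-q(\psi)\big)+\nu. \tag{1}$$
Here $q(\psi)$ is the usual quadratic form. It equals $(|\alpha|^2-|\beta|^2)\omega$ plus a term of type $(2,0)+(0,2)$ and size $O(|\alpha||\beta|)$.

The self-dual form $\nu$ is bounded with all derivatives, independently of $r$. On standard cylinders it is $-\frac i2F^+_{K^{-1}}$, so that (1) is the gradient flow equation of [T]. We also allow adding $\frac t2\omega$ there, for a bounded constant $t$. After rescaling $\psi$ this replaces $r$ by $r+t$, a device used in [HT].

An *instanton* is a solution of (1), with a small abstract perturbation as in [KM], that converges to critical points on the ends.

We regard 2-forms as currents. For a current $T$ put
$$\|T\|=\sup\{T(\eta):\eta\text{ is supported in a unit ball},\ \|\eta\|_{C^2}\le1\}.$$
Fix a bump function $\chi$ of integral one, positive exactly on $(-\frac12,\frac12)$. On a standard cylinder put
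$$e_T(t)=T\big(\chi(s-t)\,ds\wedge\lambda\big),\qquad e=e_{F/2\pi}.$$
For $T=\mathbb R\times\Theta$, this is the action of $\Theta$. For a critical point, $2\pi e$ is Taubes's energy.

### 2.2 Quoted results

**Floer theory.** We use the transversality, compactness and gluing theorems of [KM], and the resulting groups $\widehat{HM}^*$, cobordism maps and chain homotopies [KM, §§22–26].

**Taubes's isomorphism.** Suppose that $L$ is not an action and that $J$ is $ECH^L$-generic. A pair is *$L$-flat* if it has Taubes's normal form near each orbit of action less than $L$. We will not need the normal form itself.

- **(T1)** There are $L$-flat pairs $(\lambda_n,J_n)$ with $\lambda_n\to\lambda$ in $C^1$ and $J_n\to J$ in $C^0$. Below action $L$ they have the same orbits, actions, rotation numbers and ECH complex as $(\lambda,J)$. See [T, I, Prop. 2.5 and Appendix]. The modifications of $\lambda$ and $J$ made there vanish along the orbits to second and first order respectively, and are cut off at an arbitrarily small radius.
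- **(T2)** For such a flat pair and large $r$, the critical points with $e<L$ are nondegenerate. They correspond bijectively, $\Theta\mapsto\mathfrak c(\Theta)$, to the generators of $ECC^L$, and $F/2\pi\to\Theta$ as $r\to\infty$. For suitable arbitrarily small regular perturbations, which we always use on flat ends, this bijection identifies $ECC^L$ with a subcomplex of the Floer cochain complex. The direct limit of the induced maps is Taubes's isomorphism [T, I, Thms. 4.2–4.5].
- **(T3)** For flat ends and large $r$, the index of an instanton with limits $\mathfrak c(\Theta^\pm)$ is the ECH index of the relative class of $\alpha^{-1}(0)$ ([T, III, §2], [CG, Thm. 5.1]). We use this only on $\mathbb R\times Y$, to show that the identification with ECH is canonical.

**Currents.**

- **(G1)** If $u\in W^{1,1}(B^4,S^1)$ and $\frac1{2\pi}d\operatorname{Im}(\bar u\,du)$ has finite mass, then this current is an integral cycle [JS, ABO].
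- **(G2)** Let $T$ be an integral 2-cycle in an almost Hermitian 4-manifold. Suppose $T$ has type $(1,1)$ and $T(f\omega)\ge0$ for all $f\ge0$, so that its tangent planes are positively oriented complex lines. Then $T$ is a locally finite sum of holomorphic curves with positive integer multiplicities [RT]. (The local symplectic hypothesis of [RT] always holds in dimension four.) We call $T$ a *holomorphic current*.
- **(G3)** A holomorphic current with $e_T$ bounded on the ends is a holomorphic curve asymptotic to orbit sets ([H1, §9], [T, I, §2b]).

**Topology.** An almost complex structure on a collar of a closed 3-manifold extends over some compact 4-manifold on either side [Go, Lemma 4.4]. It is also homotopic to a standard one, because every oriented plane field is homotopic to a positive contact structure (Lutz–Martinet, see [Gei, §4.3]).

**Lemma 1.** *Let $J_n\to J$ in $C^0$, and let $T_n$ be $J_n$-holomorphic currents of locally bounded area. A subsequence converges, as measures and in support, to a $J$-holomorphic current.*

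*Proof.* Federer–Fleming compactness gives an integral limit, and the hypotheses of (G2) pass to it. The supports converge because of the usual lower bound $c\rho^2$ for the area in a small ball of radius $\rho$ centered on the support. This bound is uniform in $n$, since it uses only a common local taming form and the isoperimetric inequality. ∎

### 2.3 Exact manifolds

A manifold is *exact* if it is a finite linear concatenation of *pieces* of the following two kinds, beginning and ending with infinite cylinders:

- exact cobordisms $(X,\lambda)$, with $J$ compatible with $d\lambda$;
- cylinders $I\times Y$, with $\lambda$ pulled back from a contact form on $Y$, where $J$ preserves $\ker\lambda$ compatibly with $d\lambda$ and $J\partial_s=f(s)R_\lambda$, $f>0$.

The contact forms must agree at the junctions. On a standard cylinder $f$ is a constant $1/c$, so the cylinder is standard for $c\lambda$. We still measure $e$ and actions with $\lambda$. Note that $d\lambda\ge0$ on every complex line.

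Put $\Lambda=e^\phi\lambda$, where $\phi$ is continuous and constant on the cobordism pieces. On the cylinders we take $\phi'(s)>0$, with $\phi'=1$ next to the cobordism pieces and $\phi'=2$ on the standard cylinders. Then $d\Lambda$ is a smooth symplectic form compatible with $J$. We require $\sigma\omega=d\Lambda$ for some positive function $\sigma$. Every cobordism-admissible $(\overline X,J)$ is exact in this sense.

We mark levels $\dots<t_k<t_{k+1}<\dots$ in the standard cylinders. They are at distance at least one from each other and from the cores, and consecutive ones are a uniformly bounded distance apart.

### 2.4 Approximations and the order of limits

An *approximation* of a family is a sequence of smooth structures $(J_n,\omega_n)\to(J,\omega)$ in $C^0$. On each standard cylinder it must be either constant in $n$ or given by (T1). For exact families we also require $\sigma\omega_n=d\Lambda_n$ with $\Lambda_n\to\Lambda$ in $C^1$ on the cores, and we compute $e$ with $\lambda_n$.

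Cutoff functions and polar decomposition show that approximations with prescribed ends exist. They also join any two such by a family of approximations.

A statement holds *eventually* if it holds when first $n$ is large, then $r$ is large given $n$, and then the perturbation is small given $n$ and $r$. If it fails, there is a sequence of counterexamples with $n\to\infty$, in which $r$ grows and the perturbation shrinks as quickly as we like. We call such sequences *fast*.

## 3. Compactness

### 3.1 Local estimates

In this subsection solutions are unperturbed. Put $w=1-|\psi|^2$ and $m=r(|w|+|\beta|^2)$. As in [T0], the Weitzenböck formula gives
$$\nabla^*\nabla\psi=rw\psi-2r\beta+O(|\psi|), \tag{2}$$
$$\tfrac12d^*d|\psi|^2+|\nabla\psi|^2+2r|\beta|^2=(rw+O(1))|\psi|^2. \tag{3}$$
Call a solution on $W$ *bounded* if $\psi$ and $F$ are bounded. For such a solution, the maximum principle applied to (3) gives $rw\ge-C$. Since $\langle F,\omega\rangle=r(w+2|\beta|^2)+O(1)$, it follows that
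$$m-C\le\langle F,\omega\rangle\le2m+C. \tag{4}$$

We have $dF^-=-dF^+$, and $d$ has injective symbol on anti-self-dual forms. So for balls $B'\Subset B$,
$$\|F\|_{L^2(B')}\le C\big(\|F^+\|_{L^2(B)}+\|F|_B\|\big). \tag{5}$$

Let $j=\operatorname{Im}(\bar\alpha\nabla_A\alpha)$. Where $\alpha\ne0$ we have $F=-d(j/|\alpha|^2)$. Fix a smooth function $\theta$ with $\theta(x)=1/x$ for $x\ge\frac12$. The closed form
$$V=\tfrac1{2\pi}\big(F+d(\theta(|\alpha|^2)j)\big)$$
is supported where $|\alpha|^2\le\frac12$ and is Poincaré dual to the zero set of $\alpha$.

**Lemma 2.** *Consider solutions on a ball with $r\to\infty$, with $(J,\omega,\nu)$ converging smoothly, and with*
$$|\psi|\le2,\qquad \int m\le C,\qquad \|F\|_{L^2}\le Cr. \tag{6}$$
*On smaller balls, $\|F\|_{L^2}=O(\sqrt r)$. Along a subsequence, $F/2\pi$ and $V$ converge there in $\|\cdot\|$ to the same holomorphic current $T$.*

*Proof.* We shrink the ball as needed.

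*Spinor bounds.* Integrating (3) against a cutoff function bounds $\|\nabla\psi\|_2$. The $\beta$ component of (2) is
$$\nabla^*\nabla\beta+r(1+|\psi|^2)\beta=O(|\psi|+|\nabla\psi|).$$
Pairing it with a cutoff multiple of $\beta$ bounds $\|\nabla\beta\|_2^2+r\|\beta\|_2^2$ by $Cr^{-1/2}$. Together with the Dirac equation, this gives
$$\nabla\beta\to0,\qquad\sqrt r\,\beta\to0,\qquad\bar\partial_A\alpha\to0\qquad\text{in }L^2. \tag{7}$$
Also, (6) gives $\|1-|\alpha|^2\|_2\le Cr^{-1/2}$ and $\|F^+\|_2\le C\sqrt r$.

*Curvature bounds.* Consider the closed form
$$G=F+dj=(1-|\alpha|^2)F+\operatorname{Im}\big(\overline{\nabla_A\alpha}\wedge\nabla_A\alpha\big).$$
It satisfies $\|G\|_1\le C+Cr^{-1/2}\|F\|_2$, and $\|j\|_2\le C$. By (6), the weak norm of $F=G-dj$ is $O(\sqrt r)$. Then (5) gives $\|F\|_2\le C\sqrt r$, and therefore $\|G\|_1\le C$. Pass to a subsequence with $G\rightharpoonup2\pi T$.

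The $(0,1)$ part of $\bar\alpha\nabla_A\alpha=\frac12d|\alpha|^2+ij$ tends to zero by (7), and $d|\alpha|^2\rightharpoonup0$. Since $j$ is real, $j\rightharpoonup0$. Multiplying the same identity by $\theta(|\alpha|^2)$ gives $\theta(|\alpha|^2)j\rightharpoonup0$. So $F/2\pi$ and $V$ tend weakly to $T$. They are bounded in the dual of $C^1$, so they converge in $\|\cdot\|$.

*Type and positivity.* By (1) and (7),
$$|G^{0,2}|\le C\big|1-|\alpha|^2\big|(r|\beta|+1)+C|\nabla_A\alpha||\bar\partial_A\alpha|\to0\quad\text{in }L^1.$$
Likewise, up to terms tending to zero in $L^1$,
$$\langle G,\omega\rangle=r(1-|\alpha|^2)^2+|\partial_A\alpha|^2\ge0.$$

*Integrality.* This step follows [PPS]. Write $G=db$ with $b$ bounded in $L^{5/4}$, using a homotopy operator with kernel $O(|x-y|^{-3})$. The form $a=b-j$ satisfies $da=F$, so we can trivialize $E$ with $A=-ia$.

Now $d\alpha=\nabla_A\alpha+ia\alpha$ is bounded in $L^{5/4}$. Hence a subsequence of the $\alpha$ converges, weakly in $W^{1,5/4}$ and strongly in every $L^p$ with $p<\infty$, to a map $u$ with $|u|=1$. Moreover
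$$b=\operatorname{Im}(\bar\alpha\,d\alpha)+(1-|\alpha|^2)a\rightharpoonup\operatorname{Im}(\bar u\,du).$$
Thus $T$ is integral by (G1), and holomorphic by (G2). ∎

**Lemma 3.** *In Lemma 2, suppose that (4) also holds. Then $|\alpha|\to1$ locally uniformly off the support of $T$.*

*Proof.* Take a sequence of points converging to a point outside the support, and center all balls at these points. Put $\epsilon=1/10$. Call a radius $\rho$ *good* if
$$\int_{B_\rho}m\le\epsilon\rho^2\qquad\text{and}\qquad\|F\|_{L^2(B_\rho)}\le r\rho^2.$$
By (4), $\limsup\int_{B_\rho}m\le C\rho^4$ for small $\rho$. So each small fixed radius is good far out in the sequence.

We claim that for some $\kappa$, far out in the sequence, if $\rho\in[\kappa r^{-1/2},\kappa^{-1}]$ is good then so is $\rho/4$. Otherwise there are counterexamples with $\rho\to0$ and $r'=r\rho^2\to\infty$. Rescale $B_\rho$ to the unit ball. The parameter becomes $r'$, the geometry tends to that of $\mathbb C^2$, and the constant in (4) tends to zero.

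Lemma 2 now gives a holomorphic limit, of area at most $\epsilon/\pi$ by (4). This is less than $\pi/4$, so the limit misses $B_{1/2}$. Then (4) gives $\int_{B_{1/4}}m\to0$, and Lemma 2 gives $\|F\|_{L^2(B_{1/4})}=O(\sqrt{r'})$. So $\rho/4$ is good after all, which proves the claim.

Iterate the claim, and rescale lengths by $\sqrt r$. The curvature is then locally bounded in $L^2$. By elliptic regularity, a subsequence converges smoothly modulo gauge to a solution on $\mathbb C^2$ with $r=1$, $\nu=0$, $|\psi|\le1$, and
$$\int_{B_\rho}(1-|\alpha|^2)\le16\epsilon\rho^2\quad\text{for large }\rho.$$
On $\mathbb C^2$, equation (2) has no error term, so the maximum principle gives $\beta=0$. Hence $\alpha$ is holomorphic, and it is not identically zero. The function $v=\log|\alpha|^2\le0$ satisfies the Poincaré–Lelong equation
$$\Delta v=4\pi[\alpha=0]-2(1-e^v),\qquad \Delta=\textstyle\sum\partial_i^2.$$
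Its spherical mean $\bar v$ obeys $2\pi^2\rho^3\,\bar v'(\rho)=\int_{B_\rho}\Delta v$.

If $\alpha$ had a zero, its zero set would have area at least $(\pi-o(1))\rho^2$ in $B_\rho$. This would force $\bar v\to+\infty$, contradicting $v\le0$. So $-v$ is smooth, nonnegative and subharmonic, with means $O(\log\rho)$. Hence $-v=O(\log|x|)$ at infinity.

For $\delta>0$, the function $-v-\delta|x|^2$ therefore has a maximum, and $1-e^v\le4\delta$ there. Letting $\delta\to0$ gives $v=0$. ∎

### 3.2 Global compactness

**Lemma 4.** *Fix an exact family and the restriction of $E$ to each piece.*

1. *If $F$ has bounded $L^2$ norms on tiles, then*
$$\sup_{\rm tiles}\|F\|_2\le C\big(1+\sup_{\rm tiles}\|F^+\|_2\big).$$
2. *For a bounded unperturbed solution with $e(t)\le K$ at a marked level $t$, the integral of $m$ over the region below $t$ and within distance $D$ of it is at most $C(K,D)$.*

*Proof.* (1) Subtract from $F$ a fixed bounded closed form to get a form $H$ that is exact on each piece. On a slice $\{s\}\times Y$ write $H=db$ and put $h(s)=\int_Yb\wedge db$. This does not depend on $b$, and Hodge theory gives $|h(s)|\le C\int_{\{s\}\times Y}|H|^2$. By Stokes' theorem on each piece, the integral of $H\wedge H$ between two slices is the difference of the values of $h$.

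Let $\varpi=e^{-\epsilon\ell}$, where $\ell$ is the total length of standard cylinder separating a point from a given tile. Then
$$\Big|\int\varpi\,H\wedge H\Big|=\Big|\int\varpi' h\,ds\Big|\le C\epsilon\int\varpi|H|^2.$$
Use $|H|^2=2|H^+|^2-*(H\wedge H)$ and take $\epsilon$ small.

(2) Scale $\Lambda$ and $\sigma$ so that $\Lambda=e^{2(s-t)}\lambda$ near level $t$. Put $\zeta(s)=\int_s^\infty e^{-2(x-t)}\chi(x-t)\,dx$, extended by constants over $W$. Both $\Lambda$ and $\sigma$ decay exponentially below $t$. So $\int\zeta\sigma\le C$, and Stokes' theorem gives
$$\int\zeta\sigma\langle F,\omega\rangle=\int\zeta\,d\Lambda\wedge F=2\pi e(t).$$
Now apply (4). ∎

**Proposition 5.** *Fix an approximated family and a number $K$. Take a sufficiently fast sequence of instantons with base points, satisfying one of these conditions:*

- *(a) the family is exact, $E$ is fixed on each piece, and $e\le K$ at all marked levels strictly above the base point;*
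- *(b) $\|F\|\le K$.*

*Along a subsequence, $F/2\pi$ and $V$ converge in $\|\cdot\|$ on compact sets to a $J$-holomorphic current $T$ on the limit manifold. Moreover $e\to e_T$, and $|\alpha|\to1$ locally uniformly off the support of $T$.*

*Proof.* We take three limits in turn.

First fix $n$ and $r$, and let the perturbation tend to zero. On each slice, the perturbation has $L^2$ norm at most $C(1+\|\psi\|_2)$ [KM, §§10.5, 11.6]. Integrate the Weitzenböck formula against the fourth power of a cutoff function that is constant on slices. The quartic term absorbs the errors, which bounds $\|\nabla\psi\|_2$, $\|\psi\|_4$ and $\|F^+\|_2$ uniformly on tiles. Lemma 4(1) in case (a), or (5) in case (b), then bounds $\|F\|_2$ on tiles. By [KM, §§10.7, 24.5], a subsequence converges locally to a bounded unperturbed solution satisfying the same condition.

Next fix $n$, and let $r\to\infty$ for such solutions. They satisfy $|\psi|\le2$ and $|F^+|\le Cr$. So (6) holds on compact sets, by Lemma 4 in case (a) and by (4) and (5) in case (b). Lemmas 2 and 3 give convergence to a $J_n$-holomorphic current.

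These two steps let us choose the speed so that the $n$th instanton is within $1/n$ of a $J_n$-holomorphic current $T_n$ on the ball of radius $n$, in each of the stated senses. The $T_n$ have locally bounded area. In case (a) this follows from Stokes' theorem for $\Lambda_n$. In case (b) it follows because $\omega$ tames all the $J_n$ uniformly. Lemma 1 finishes the proof. ∎

## 4. The filtration

In this section families are exact, and $E$ is fixed on each piece.

**Proposition 6** (Barrier). *Given $K$ and $b$, the following holds eventually. Suppose that $b$ is not an action on the cylinder containing $t_k$. If an instanton has $e(t_j)\le K$ for all $j>k$, and $e(t_{k+1})\le b$, then $e(t_k)<b$.*

*Proof.* Otherwise Proposition 5 gives a holomorphic current with $e_T(t_{k+1})\le b\le e_T(t_k)$. By Stokes' theorem,
$$e_T(t_{k+1})-e_T(t_k)=\int_T\zeta\,d\lambda$$
for a function $\zeta\ge0$ that is positive where $|s-t_k|<\frac12$. Since $d\lambda\ge0$ on $T$, both sides vanish. In particular $e_T(t_k)=b$.

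Where $|s-t_k|<\frac12$, the vanishing of $d\lambda$ makes $T$ tangent to $\partial_s$ and to the Reeb field. As $T$ has locally finite area, it is there the trivial cylinder over an orbit set. That orbit set has action $b$, a contradiction. ∎

Suppose that $L$ is not an action on any standard cylinder, and take $K=b=L$. By downward induction on $k$, an instanton whose positive limit has $e<L$ has $e<L$ at every marked level. Applied to constant instantons, the proposition shows that no critical point has $e=L$. Hence the negative limit also has $e<L$.

Reducible critical points have $e$ of order $r$. So the critical points with $e<L$ are irreducible. Let $C^L$ be their span.

In [KM], the coboundary, the cobordism maps, and the homotopies for families and for neck stretching, when applied to an irreducible generator, count possibly broken instantons with that positive limit. Eventually they all preserve $C^L$. Thus **exact manifolds, approximated or not, induce maps on the homology of $C^L$ that are invariant in families and compose under gluing.** These maps commute with increasing $L$ and with the maps to $\widehat{HM}^*$.

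**The groups.** Product cylinders, along which $r$ changes by at most one, identify the homologies of $C^L$ for all large $r$ and small perturbations. By the statement in bold, these identifications are transitive and commute with all the other maps.

Now consider the exact manifolds that consist of a single cylinder over $(Y,\lambda)$. This class is closed under gluing, and its members with given ends form a contractible space. They therefore canonically identify the homologies for all choices of $J$ and of the constant $c$. Summing over spin-c structures gives a group $H^L(Y,\lambda)$ with a map to $\widehat{HM}^*(Y)$.

**The maps.** Likewise, the exact manifolds with given ends and a single cobordism piece $(X,\lambda)$ form a connected space. For each $E$ they induce a single map $H^L(Y_+,\lambda_+)\to H^L(Y_-,\lambda_-)$.

Let $\mathcal S$ be the set of $E$ whose real Chern class is represented by a $J$-holomorphic current with $e_T\le L$. Stokes' theorem bounds the area of such a current in $X$, so $\mathcal S$ is finite. By Proposition 5, the map vanishes for $E\notin\mathcal S$. Define $H^L(X,\lambda)$ to be the sum over all $E$.

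These maps satisfy the analogues of axioms 1–5.

- *Homotopy invariance.* A homotopy of exact cobordisms lifts to a smooth path of Liouville forms joining any given ones, since the Liouville forms of each symplectic form make up an affine space. The completions form an exact family.
- *Inclusion and direct limit.* The maps commute with increasing $L$ and with the maps to $\widehat{HM}^*$, as noted above.
- *Composition.* Choose $J$ symplectization-admissible near the middle hypersurface, and insert there a cylinder of length $R\in[0,\infty)$. This gives an exact family. Fix $E$ on $X^+$ and on $X^-$, apply the statement in bold, and sum.
- *Scaling.* Replacing $(\lambda,L)$ by $(c\lambda,cL)$ changes neither the class of manifolds nor the complexes. This gives isomorphisms $H^L(Y,\lambda)\cong H^{cL}(Y,c\lambda)$ that commute with all the maps.

**Lemma 7.** *Let $W$ be a fixed exact manifold, approximated with $L$-flat ends. A sufficiently fast sequence of instantons with limits $\mathfrak c(\Theta^\pm)$ has a subsequence converging to a broken $J$-holomorphic curve from $\Theta^+$ to $\Theta^-$. This means that every based limit is a level of the curve, or the trivial cylinder over one of its orbit sets.*

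*If $W=\mathbb R\times Y$, then far out in the subsequence $\alpha^{-1}(0)$ represents the relative homology class of this curve, modulo torsion.*

*Proof.* On each end, choose one number $b$ between every two consecutive actions below $L$. By Proposition 6, the set of marked levels of that end at which $e\le b$ is closed downward. If it has a top element, call that level a *transition*.

The number of transitions is bounded. Pass to a subsequence in which their distances from each other and from the core converge in $[0,\infty]$. This groups them into clusters. Take limits based at the core and at each of the other clusters. By (G3), these limits are curves between orbit sets.

A limit based far from all clusters has $e_T$ on one side of each $b$. Its two ends thus have equal action, so it is a trivial cylinder $\mathbb R\times\Theta$. There are finitely many possible $\Theta$. By continuity in the base point, $\Theta$ is constant along each interval between clusters. It therefore matches the ends of the adjacent limits, and it equals $\Theta^\pm$ on the two unbounded intervals. This gives the broken curve.

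Finally, every class in $H^2(Y;\mathbb R)$ has a representative $\eta$ that vanishes near the orbits of action less than $L$. Away from the clusters, the supports of $V$ and $\eta$ are disjoint by Proposition 5. Hence $\int V\wedge\eta$ converges to the integral of $\eta$ over the broken curve. Relative classes modulo torsion form a discrete set, so they agree. ∎

## 5. Local counts

In this section manifolds need not be exact.

A *tube* in $W$ is a properly embedded $\mathbb R\times Z$ running from a negative end to a positive end, where $Z$ is a closed solid torus around a Reeb orbit $\gamma$ of a contact form $\lambda_0$. On the tube, $J|_{\ker\lambda_0}$ is independent of $s$ and $J\partial_s=f(s)R_{\lambda_0}$. Its intersection with any standard cylinder that it meets is $I\times Z$, and the contact form there is a constant multiple of $\lambda_0$.

Fix disjoint tubes and multiplicities, and put $T_0=\sum m_i\,\mathbb R\times\gamma_i$. On each standard cylinder, $T_0$ cuts out an orbit set $\Theta$, possibly empty. We assume that $\Theta$ is admissible, and that the cylinder is approximated by $L$-flat pairs for some $L$ greater than the action of $\Theta$. If $\Theta$ is empty we may take $L$ below all periods, and then flatness is no condition.

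**Lemma 8.** *For a family with tubes there is $\delta>0$ with the following property. Along any sufficiently fast sequence of instantons with $\|F/2\pi-T_0\|\le\delta$, this norm tends to zero.*

*Proof.* Choose base points where the norm is nearly attained. By Proposition 5(b), it suffices to show that a holomorphic current with $\|T-T_0\|\le\delta$ equals $T_0$.

For small $\delta$, the lower bound on area forces $T$ into the interior of the tubes. There are finitely many orbit sets of bounded action, so in the $i$th tube $T$ is asymptotic to $m_i\gamma_i$ at both ends. Stokes' theorem gives $\int_Td\lambda_0=0$ in each tube. Hence $T=T_0$. ∎

Call an instanton *local* if $\|F/2\pi-T_0\|<\delta$. This norm extends continuously to broken instantons, as the maximum over their components. By Lemma 8 it eventually never equals $\delta$. So the local instantons form an open and closed subset of each compactified moduli space, also in families. Shrinking $\delta$ or the tubes eventually has no effect on this subset.

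By Lemma 8 and (T2), the only local critical point on a standard cylinder is $\mathfrak c(\Theta)$. Local instantons are irreducible. They lie in finitely many spin-c structures, since $\|F\|$ is bounded.

Let $\#(W)\in\mathbb Z/2$ be the number of local instantons of index zero, in all spin-c structures, for a small regular perturbation. Eventually:

- **(L1)** $\#(W)$ is constant in families with fixed ends. Indeed, a broken boundary point of the one-dimensional parametrized moduli space would contain an index one trajectory from $\mathfrak c(\Theta)$ to itself. The mod 2 grading forbids this.
- **(L2)** If $W$ is obtained by joining $W_1$ and $W_2$ along a neck, then $\#(W)=\#(W_1)\#(W_2)$. This follows by stretching the neck and gluing at the nondegenerate irreducible critical point $\mathfrak c(\Theta)$ [KM, §§19, 26.1].
- **(L3)** $\#(\mathbb R\times Y)=1$ for translation-invariant data, because the index zero instantons are constant.

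**Lemma 9.** *If $T_0=0$, then eventually $\#(W)=1$.*

*Proof.* Cap off each end with an almost complex manifold. If a product in $\mathbb Z/2$ equals one, so does every factor. By (L2), we may therefore assume that $W$ is closed. By (L1), we may take the constant approximation and $\nu=0$.

The trivial connection and $\psi=(1,0)$ now solve (1). We show that for large $r$ this is the only unperturbed local solution, and that it is regular.

By Lemmas 8 and 3, local solutions have $|\alpha|\to1$ uniformly as $r\to\infty$. Since $|\psi|^2\le1+C/r$, also $\beta\to0$ uniformly. Trivialize $E$ so that $\alpha>0$, and write $A=-ia$ and $\psi=(1,0)+\eta$. The derivative of $q$ at $(1,0)$ identifies $\eta\in\mathbb R\oplus K^{-1}$ with a self-dual form $u$. In these terms the curvature and Dirac equations read
$$d^+a=-\tfrac r2u+O(r|u|^2),\qquad d^*u=2a+O(|u|+|u||a|).$$
Substituting into $\int\langle d^+a,u\rangle=\int\langle a,d^*u\rangle$ gives
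$$2\|a\|_2^2+\tfrac r2\|u\|_2^2\le C\big(\|u\|_\infty+r^{-1/2}\big)\big(\|a\|_2^2+r\|u\|_2^2\big).$$
So $a=0$ and $u=0$ for large $r$.

The same calculation for the linearized equations shows that their kernel is zero modulo gauge. The index is zero, because this is the canonical spin-c structure of a closed almost complex manifold. So the solution is regular, and the count remains one under small perturbations. ∎

**Proposition 10.** *If $W$ has one positive end $Y_+$ and one negative end $Y_-$, then eventually $\#(W)=1$.*

*Proof.* By Lemma 9 we may assume $T_0\ne0$. The union $Z$ of the solid tori lies in both $Y_+$ and $Y_-$.

We first build a manifold $P$ going the other way. Join $(-\infty,-1]\times Y_+$ to $[1,\infty)\times Y_-$ by $[-1,1]\times Z$. Extend $J$ over the latter by interpolating the function $f$ on each component. Round the corners, and fill the boundary with an almost complex manifold.

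Glue $P$ to the negative end of $W$. The result $W'$ has both ends equal to $Y_+$, and
$$\#(W')=\#(P)\,\#(W).$$
It suffices to show that $\#(W')=1$.

Reparametrize the tubes of $W'$ to have a common length, and deform each $f$ to the constant value it has on the ends. This homotopy of $J$ extends over $W'$, fixing the ends, so it does not change the count. After we shrink $Z$ slightly, both $W'$ and $\mathbb R\times Y_+$ contain a neighborhood of
$$O=\big(\{|s|\ge s_0\}\times Y_+\big)\cup(\mathbb R\times Z),$$
with the same almost complex structure. In both, the complement of $O$ has compact closure and misses $T_0$.

With corners rounded, $\Sigma=\partial O$ is the double of $Y_+\setminus\operatorname{int}Z$, which is connected. Shrink the tubes away from $\Sigma$. Deform $J$ near $\Sigma$, in the same way in both manifolds, to a standard neck for some nondegenerate contact form.

Cutting along this neck splits $W'$ into $O$ and a manifold $M$. It splits $\mathbb R\times Y_+$ into $O$ and a manifold $M'$. Neither $M$ nor $M'$ has tubes, so $\#(M)=\#(M')=1$ by Lemma 9. By (L1)–(L3),
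$$\#(W')=\#(O)\#(M)=\#(O)\#(M')=\#(\mathbb R\times Y_+)=1.\qquad∎$$

## 6. Proof of the theorem

The groups vanish for $L\le0$. For $L>0$, decreasing $L$ slightly does not change the ECH complexes. So we may assume that $L$ is not an action of any of the given contact forms. Compatibility with increasing $L$ makes the result independent of this adjustment.

Let $W$ be one of the following exact manifolds, with $ECH^L$-generic ends:

- $\overline X$ with a cobordism-admissible $J$;
- a single cylinder $\mathbb R\times Y$ with $J|_{\ker\lambda}$ independent of $s$.

Approximate $W$ using $L$-flat pairs at both ends. By (T1), (T2) and §4, summing over $E\in\mathcal S$ eventually gives a chain map $\hat\Phi$ between the filtered ECH complexes of the ends.

**Proposition 11.** *Eventually $\hat\Phi$ satisfies (i) and (ii). In the cylinder case it sends every generator to itself.*

*Proof.* There are finitely many pairs $\Theta^\pm$ and finitely many $E\in\mathcal S$. So (i) follows from Lemma 7.

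In (ii), let $T_0$ be the unique broken curve. Its components have disjoint tube neighborhoods. By Lemma 7, eventually every instanton counted by $\langle\hat\Phi\Theta^+,\Theta^-\rangle$ is local. Conversely, a local instanton has limits $\mathfrak c(\Theta^\pm)$, and its real Chern class is that of $T_0$, so $E\in\mathcal S$. The coefficient is therefore $\#(W)$, which is one by Proposition 10.

In the cylinder case, a reparametrization of $s$ turns $J$ into a generic symplectization-admissible structure. By Stokes' theorem, the only broken curve from $\Theta$ to itself is $\mathbb R\times\Theta$. So the diagonal coefficients are one, by (ii).

Suppose an off-diagonal coefficient were nonzero along a fast sequence. Lemma 7 and (T3) would give a nontrivial broken curve of total ECH index zero. This is impossible, because for generic $J$ each nontrivial level has positive ECH index [H2, Prop. 3.7]. ∎

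Now let $J$ be $ECH^L$-generic for $(Y,\lambda)$. Approximate the product $\mathbb R\times Y$ by flat pairs at the positive end and by the constant pair at the negative end. Eventually this gives a map
$$\Psi:ECH^L(Y,\lambda;J)\to H^L(Y,\lambda).$$
Exchanging the roles of the ends gives its inverse, by gluing and invariance in families.

We check that $\Psi$ is canonical. Take two choices of flat approximations and perturbations, with values of $r$ differing by at most one. The two maps $\Psi$ differ by the map of a cylinder with two flat ends, which is eventually the identity by Proposition 11. Taking repeated steps in $r$ shows that, for large $n$, the map $\Psi$ is independent of large $r$ and of the perturbation. Comparing any two subsequences then shows that it is independent of large $n$ and of the approximating sequence.

The isomorphism $\Psi$ respects all the structure in the theorem.

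- It commutes with increasing $L$, since $L'$-flat approximations are $L$-flat for $L<L'$.
- It commutes with scaling, by Proposition 11 for a cylinder on which $f$ passes from $1$ to $1/c$.
- Its composition with $H^L\to\widehat{HM}^*$ is Taubes's map, by (T2), since cylinders induce the canonical isomorphisms of $\widehat{HM}^*$.

The group $H^L(Y,\lambda)$ does not depend on $J$. Hence $ECH^L$, its inclusion and scaling maps, and Taubes's isomorphism are canonically independent of $J$. Define
$$\Phi^L(X,\lambda)=\Psi_-^{-1}\circ H^L(X,\lambda)\circ\Psi_+.$$
Axioms 1–5 follow from their analogues in §4 and the three properties of $\Psi$.

For axiom 6, glue to $(\overline X,J)$ the two approximated cylinders that define $\Psi_+$ and $\Psi_-^{-1}$. The result is an approximation of $(\overline X,J)$ with flat ends. By §4 its chain map $\hat\Phi$ induces $\Phi^L(X,\lambda)$, and by Proposition 11 it satisfies (i) and (ii). ∎
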